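\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{example}{Example}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\OO}{\mathcal{O}_q}

\begin{document}

\title{An elementary proof of the dichotomy for optimal expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m$ be a positive integer and $m<q<m+1$. An expansion $x=\sum_{i\ge 1}c_iq^{-i}$ with digits in $\set{0,1,\ldots,m}$ is optimal if it minimizes all truncation errors at once. Dajani, de Vries, Komornik and Loreti proved that, for an explicit countable set of bases, every $x\in[0,m/(q-1)]$ has such an expansion, while for the other bases the numbers having one form a nowhere dense null set. We give a short proof of their theorem that needs no ergodic theory, no characterization of admissible sequences and no rewriting of digit blocks.
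\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Cutting off the usual decimal expansion of a number after $k$ places gives its best approximation from below by a decimal fraction with $k$ places. Thus a single sequence of digits solves infinitely many approximation problems. In the non-integer bases introduced by R\'enyi \cite{Ren} these problems may have incompatible solutions, and Dajani, de Vries, Komornik and Loreti \cite{DDKL} determined the bases in which this happens. The aim of this note is to simplify the proof of their theorem. We begin with the notation needed to state it.

Fix a positive integer $m$ and a \emph{base} $q\in(m,m+1)$, and put
\begin{equation*}
A:=\set{0,1,\ldots,m},\qquad M:=\frac{m}{q-1}>1,\qquad J:=[0,M].
\end{equation*}
The value of a word with \emph{digits} in $A$ is denoted by
\begin{equation*}
[c_1\ldots c_k]:=\frac{c_1}{q}+\cdots+\frac{c_k}{q^k};
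\end{equation*}
the empty word has value $0$. A sequence $c=(c_i)$ of digits is an \emph{expansion} of $x$ if $[c_1\ldots c_k]\to x$. For a given $x\in J$, the \emph{normalized errors} of a sequence $c$ are
\begin{equation*}
\theta_k(c):=q^k\bigl(x-[c_1\ldots c_k]\bigr),\qquad k\ge 0.
\end{equation*}
They are nonnegative if $c$ is an expansion of $x$. An expansion $d$ of $x$ is \emph{optimal} if $\theta_k(d)\le\theta_k(c)$ for all $k$ and all expansions $c$ of $x$. We write $\OO$ for the set of those $x\in J$ that have an optimal expansion.

\begin{example}[cf.\ \cite{DDKL}]
Let $m=1$, $q=3/2$ and $x=[011]=20/27$. The first error is minimized by taking $c_1=1$. This forces $c_2=c_3=0$, so that the third error is positive, although it could have been zero. Hence $x\notin\OO$.
\end{example}

Denote by $P$ the set of bases $q\in(m,m+1)$ such that
\begin{equation}\label{e1}
1=[m^np]\qquad\text{for some } n\ge 1 \text{ and } p\in\set{1,\ldots,m},
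\end{equation}
where $m^n$ stands for $n$ consecutive digits $m$. The main result of \cite{DDKL} reads as follows.

\begin{theorem}\label{t1}\mbox{}
\begin{itemize}
\item[\rm (i)] For every $q\in P$ we have $\OO=J$.
\item[\rm (ii)] For every $q\in(m,m+1)\setminus P$ the set $\OO$ is a nowhere dense Lebesgue null set.
\end{itemize}
\end{theorem}

The original proof compares the greedy map in base $q^k$, over an enlarged alphabet, with the $k$-th iterate of the greedy map in base $q$. This yields (i) and, for $q\notin P$, an interval disjoint from $\OO$. The measure statement is then deduced from Birkhoff's theorem and the ergodic invariant measure of R\'enyi and Parry \cite{Ren,Par}. Nowhere density requires a further topological argument.

The simplest earlier proof known to us is due to Mas\'akov\'a and Pelantov\'a \cite{MP}. They derive (i), for $x\in[0,1)$, from Parry's lexicographic characterization of greedy expansions \cite{Par} and Frougny's results on rewriting in confluent numeration systems \cite{Fro}. For (ii) they obtain an interval directly from an expansion of $1$, and rely on the ergodic argument of \cite{DDKL} for the rest. For $m=1$, Lai and Loreti \cite{LL} recover the equivalence $\OO=J\Leftrightarrow q\in P$ from a theorem on Kakeya sequences, proved by an induction on the errors combined with estimates over blocks of digits.

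The present proof uses none of these results. For (i), an induction on single digits shows that an arbitrary error exceeds the greedy one by a sum of numbers of the form $[m^jp]$. For (ii), we write down one interval disjoint from $\OO$ for each nonzero greedy digit of $x$, at a distance from $x$ bounded by a constant times its length. By the Lebesgue density theorem the closure of $\OO$ is then a null set, which gives both assertions together. These intervals are a modification of the one in \cite{MP}; the remarks in Section~\ref{s3} give the details and further sources.

Section~\ref{s2} contains three standard facts on the greedy algorithm, with proofs, and Theorem~\ref{t1} is proved in Section~\ref{s3}. Section~\ref{s4} is a supplement: it shows that the density theorem, our only external tool, can be replaced by a counting argument with a stronger conclusion.

\section{Greedy expansions}\label{s2}

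Given $x\in J$, choose successively $b_k$ to be the largest digit in $A$ for which $[b_1\ldots b_k]\le x$. The sequence $b=(b_i)$ is called the \emph{greedy expansion} of $x$. Note that the errors of any sequence $c$ satisfy
\begin{equation}\label{e2}
\theta_0(c)=x,\qquad \theta_k(c)=q\,\theta_{k-1}(c)-c_k\quad(k\ge 1).
\end{equation}

\begin{proposition}\label{p1} Let $x\in J$, and let $b$ be as above.
\begin{itemize}
\item[\rm (i)] The sequence $b$ is an expansion of $x$, and $\theta_k(b)<1$ whenever $b_k<m$.
\item[\rm (ii)] No other expansion of $x$ is optimal.
\item[\rm (iii)] If $[b_1\ldots b_k]\le y\le x$, then the greedy expansion of $y$ begins with $b_1\ldots b_k$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) If $b_k<m$, then $\theta_k(b)<1<M$ by the maximality of $b_k$. If $b_k=m$ and $\theta_{k-1}(b)\le M$, then $\theta_k(b)\le qM-m=M$. By induction all errors lie in $J$, so that $[b_1\ldots b_k]\to x$.

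(ii) If an expansion $c$ of $x$ first differs from $b$ at the index $k$, then $c_k<b_k$, whence $\theta_k(c)>\theta_k(b)$.

(iii) At each step $i\le k$ the digit $b_i$ keeps the sum at most $y$, while a larger digit would make it exceed even $x$.
\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{s3}

We first consider a base $q\in P$. With $n$ and $p$ as in \eqref{e1}, put $r_j:=[m^{n-j}p]$ for $0\le j\le n$. These positive numbers satisfy
\begin{equation}\label{e3}
r_0=1,\qquad qr_j=m+r_{j+1}\quad(0\le j<n),\qquad qr_n=p.
\end{equation}
Let $S$ be the set of their linear combinations with nonnegative integer coefficients. It is closed under addition. By \eqref{e3} it contains the nonnegative integers, and $qS\subset S$.

\begin{proposition}\label{p2}
Let $q\in P$. If $b$ is the greedy expansion and $c$ is any expansion of $x\in J$, then $\delta_k:=\theta_k(c)-\theta_k(b)$ belongs to $S$ for every $k\ge 0$.
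\end{proposition}

\begin{proof}
By \eqref{e2} we have $\delta_0=0$ and $\delta_k=q\delta_{k-1}+b_k-c_k$. Assume that $\delta_{k-1}\in S$.

If $\delta_{k-1}=r_j+\sigma$ with $j<n$ and $\sigma\in S$, then
\begin{equation*}
\delta_k=r_{j+1}+q\sigma+b_k+(m-c_k)\in S.
\end{equation*}

Otherwise $\delta_{k-1}$ is a nonnegative integer multiple of $r_n=p/q$, so that $\delta_k$ is an integer. If $b_k=m$, then $\delta_k\ge m-c_k\ge 0$. If $b_k<m$, then $\delta_k\ge-\theta_k(b)>-1$ by Proposition~\ref{p1}(i). In both cases $\delta_k$ is a nonnegative integer, and hence lies in $S$.
\end{proof}

Next let $q\notin P$, and let $(t_i)$ be the greedy expansion of $1$. We have $t_1=m$, and some digit is smaller than $m$ because $1<M$. There is an index $\ell$ such that
\begin{equation}\label{e4}
t_\ell<m\qquad\text{and}\qquad t_{\ell+1}>0.
\end{equation}
Indeed, otherwise the first digit smaller than $m$ would be followed by zeros only. Stopping at the last nonzero digit we would get $1=[m^np]$ with $1\le p\le m$, and with $n\ge 1$ because $q>m$, contrary to $q\notin P$.

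Fix such an index $\ell$, and put
\begin{equation*}
u:=[t_1\ldots t_{\ell-1}(t_\ell+1)],\qquad v:=1+q^{-\ell}.
\end{equation*}
Then
\begin{equation}\label{e5}
1<u<v\le q.
\end{equation}
The first inequality expresses the maximality of $t_\ell$. The other two follow from $t_{\ell+1}>0$, which gives $[t_1\ldots t_\ell]<1$ and $q\ge t_1+t_{\ell+1}q^{-\ell}\ge v$.

\begin{proposition}\label{p3}
Let $q\notin P$, let $b$ be the greedy expansion of $x\in J$, and suppose that $b_k>0$. Put $s:=[b_1\ldots b_{k-1}]$. Then the open interval
\begin{equation*}
H:=\left(s+\frac{u}{q^{k+1}},\ s+\frac{v}{q^{k+1}}\right)
\end{equation*}
is disjoint from $\OO$, and $H\subset(s,x)\subset(x-Mq^{1-k},x)$.
\end{proposition}

\begin{proof}
The inclusions follow from \eqref{e5} and from $q^{-k}\le x-s\le Mq^{1-k}$.

Let $y=s+zq^{-k-1}$ with $u<z<v$. By Proposition~\ref{p1}(iii) the greedy expansion of $y$ begins with $b_1\ldots b_{k-1}$. It continues with $0$ because $z<q$, and then with $10^\ell$ because $1<z<1+q^{-\ell}$. Compare this beginning with a second word of the same length $k+1+\ell$. Their normalized errors with respect to $y$ at this index are
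\begin{align*}
q^\ell(z-1)&\qquad\text{for}\quad b_1\ldots b_{k-1}\,0\,1\,0^\ell,\\
q^\ell(z-u)&\qquad\text{for}\quad b_1\ldots b_{k-1}\,0\,0\,t_1\ldots t_{\ell-1}(t_\ell+1),
\end{align*}
and $0<q^\ell(z-u)<q^\ell(z-1)<1$. Appending the greedy expansion of $q^\ell(z-u)\in J$ to the second word, we obtain an expansion of $y$ that is better than the greedy one at this index. Hence $y\notin\OO$ by Proposition~\ref{p1}(ii).
\end{proof}

We recall the Lebesgue density theorem \cite[Section~7.12]{Rud}: if $F\subset\mathbb R$ is measurable and $\lambda$ denotes Lebesgue measure, then for almost every $x\in F$ we have
\begin{equation}\label{e6}
\lim_{\rho\downarrow 0}\frac{\lambda\bigl((x-\rho,x+\rho)\setminus F\bigr)}{\rho}=0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t1}]
(i) Since $S\subset[0,\infty)$, Proposition~\ref{p2} shows that every greedy expansion is optimal.

(ii) Let $F\subset J$ be the closure of $\OO$. The intervals of Proposition~\ref{p3} are open, so they are disjoint from $F$. Therefore, if the $k$-th greedy digit of $x\in J$ is nonzero, the quotient in \eqref{e6} with $\rho=Mq^{1-k}$ is at least $(v-u)/(Mq^2)$, a positive constant. All but countably many $x\in J$ have infinitely many nonzero greedy digits, so \eqref{e6} holds for at most countably many $x\in F$. By the density theorem $\lambda(F)=0$, and in particular $F$ contains no interval. Thus $\OO$ is a nowhere dense null set.
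\end{proof}

\begin{remarks}\mbox{}
\begin{itemize}
\item[\rm (i)] The numbers $r_j$ are familiar. They are the distances between consecutive $q$-integers found by Thurston \cite{Thu}, and \eqref{e3} corresponds to the substitution of Fabre \cite{Fab}; see \cite{DMV} for an account. We have used only the identities \eqref{e3}.
\item[\rm (ii)] The idea of raising one digit in an expansion of $1$ and scaling the resulting interval $(u,v)$ is taken from \cite{MP}, where it streamlines a construction of \cite{DDKL}. In \cite{MP} the raised digit is the first one smaller than $m$ in the quasi-greedy expansion of $1$. For small bases that choice does not guarantee the inequality $v\le q$, which is needed to identify the greedy digits: for $m=1$ and $q^3=q+1$ it gives $u=q<v$. Small bases are treated by separate constructions in \cite{DDKL} and, for a related question, in \cite{DMV}. The choice \eqref{e4} covers all bases at once.
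\item[\rm (iii)] The interval $[s,s+q^{-k})$ containing $H$ is a \emph{full cylinder}. Producing one by lowering a nonzero digit is a standard device (see, e.g., \cite{LiLi}), and density arguments on such intervals are classical in proofs of ergodicity. Here the cylinder only has to lie near $x$ and need not contain it, so no information about typical orbits is required.
\end{itemize}
\end{remarks}

\section{Counting optimal expansions}\label{s4}

Proposition~\ref{p3} can also be combined with the usual submultiplicativity argument of symbolic dynamics. This gives a second derivation of Theorem~\ref{t1}(ii), without the density theorem.

\begin{proposition}\label{p4}
If $q\notin P$, then there exist an integer $N\ge 1$ and a number $D<1$ such that, for every $j\ge 1$, the set $\OO$ is covered by at most $q^{DNj}$ closed intervals of length $Mq^{-Nj}$. In particular, its closure is a null set and its upper box dimension is less than one.
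\end{proposition}

\begin{proof}
Let $W_k$ be the set of words of length $k$ that begin an optimal expansion, and let $V_k\subset W_k$ consist of those ending in a nonzero digit. Each $w\in V_k$ begins the greedy expansion of some $x\in\OO$. Let $H_w\subset J$ be the middle third of the corresponding interval of Proposition~\ref{p3}. If $y\in H_w$, then
\begin{equation*}
\frac{v-u}{3}\,q^{-k-1}\le\operatorname{dist}(y,\OO)\le Mq^{1-k}.
\end{equation*}
For a given $y$, the number of indices $k$ satisfying these inequalities is bounded independently of $y$. Moreover, $y$ and $k$ determine all digits of $w$ but the last, by Proposition~\ref{p1}(iii). Thus the intervals $H_w$ have bounded overlap, and the sum of their lengths is finite. This means that $\sum_k|V_k|q^{-k}<\infty$.

Deleting final zeros shows that $|W_k|\le 1+|V_1|+\cdots+|V_k|$, so the series $\sum_k|W_k|q^{-k}$ converges too. Hence $|W_N|=q^{DN}$ for some $N\ge 1$ and $D<1$.

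Every tail of an optimal expansion is an optimal expansion of its own value, because an improvement of the tail would improve the whole sequence. Consequently $|W_{Nj}|\le|W_N|^j=q^{DNj}$. The intervals $[w]+q^{-Nj}J$ with $w\in W_{Nj}$ form the required cover.
\end{proof}

\end{document}
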